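\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Db}{D^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lemma}{Lemma}[section]
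\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Hereditary fractionally Calabi-Yau categories over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Roosmalen classified the abelian hereditary fractionally Calabi-Yau categories over an algebraically closed field. We classify them over every field, perfect or not. Up to derived equivalence, the indecomposable ones are precisely:
\begin{itemize}
\item finite dimensional modules over a hereditary algebra of Dynkin type,
\item finite length modules over a hereditary order over a complete discrete valuation ring,
\item coherent modules over a hereditary order on a regular projective curve, with canonical class of degree zero.
\end{itemize}
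We also show that heredity cannot be replaced by the bound $1$ on the Calabi-Yau dimension. Over every field there is an abelian category with $\bS^2\cong[2]$ which is not derived equivalent to any hereditary category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field. An Ext-finite abelian $k$-linear category $\cA$ is \emph{fractionally Calabi-Yau of dimension $m/n$} if $\Db\cA$ has a Serre functor $\bS$ with $\bS^n\cong[m]$, where $n>0$. For algebraically closed $k$, van Roosmalen \cite{vR12} proved that an indecomposable hereditary category of this kind is derived equivalent to the representations of a Dynkin quiver, to a tube, or to the coherent sheaves on an elliptic curve or a tubular weighted projective line.

Our main result removes the hypothesis on $k$. In the statement, $K_C$ is a canonical divisor and $\Delta_\cR$ is the $\mathbb Q$-divisor given by the different of $\cR$ (see \S\ref{ss:orders}).

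\begin{theorem}\label{thm:main}
Let $k$ be any field, and let $\cA$ be an indecomposable Ext-finite hereditary abelian category with Serre duality. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cA$ is fractionally Calabi-Yau.
\item[(b)] Every indecomposable object $X$ satisfies $\bS^nX\cong X[m]$ for some $n>0$ and $m$, which may depend on $X$.
\item[(c)] $\cA$ is derived equivalent to one of the following:
\begin{enumerate}
\item[(1)] the category $\fmod\Lambda$, where $\Lambda$ is a connected finite dimensional hereditary algebra of finite representation type;
\item[(2)] the category $\fl\Lambda$ of finite length modules, where $\Lambda$ is a hereditary order over a complete discrete valuation ring $R\supset k$ whose residue field is finite over $k$;
\item[(3)] the category $\coh\cR$, where $\cR$ is a hereditary order on a regular projective curve $C$ over $k$ and $\deg(K_C+\Delta_\cR)=0$.
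\end{enumerate}
\end{enumerate}
In case \textup{(3)} we have $\bS^n\cong[n]$ for some $n\in\{1,2,3,4,6\}$.
\end{theorem}

All these categories have Calabi-Yau dimension at most $1$. Since $\bS\cong[1]$ forces $\cA$ to be hereditary, one may hope that the list contains, up to derived equivalence, every indecomposable abelian fractionally Calabi-Yau category of dimension at most $1$. This is false already for $\bS^2\cong[2]$.

\begin{theorem}\label{thm:example}
Over every field there is an indecomposable Ext-finite abelian category of global dimension two which satisfies $\bS^2\cong[2]$ and is not derived equivalent to any hereditary abelian category.
\end{theorem}

Such a category cannot be noetherian (Proposition \ref{prop:noeth}). We do not settle whether there is a similar example of dimension strictly less than $1$.

We now describe the earlier work. The classifications in \cite{vR08,vR12}, and the more general one of numerically finite hereditary categories in \cite{vR16}, assume that $k$ is algebraically closed. Over other fields, \emph{noetherian} hereditary categories were studied by Lenzing and Reiten \cite{LR} and by Kussin \cite{Ku}, following Reiten and Van den Bergh \cite{RV}. In particular, Kussin showed that elliptic and tubular noncommutative curves over a perfect field are fractionally Calabi-Yau, with $n$ as in Theorem \ref{thm:main}. These papers do not treat categories that are not assumed to be noetherian.

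The proof in \cite{vR12} uses algebraic closedness at several points. It finds tubes by an eigenvector argument, it relies on the $1$-Calabi-Yau case \cite{vR08}, and it constructs a quotient category $\coh\mathbb P^1$ on the way to a tilting object. We use neither tilting objects nor twist functors, and the elliptic and tubular cases are treated together.

In \S\ref{s:tubes} we determine how a tube sits in the ambient category. The starting point, a study of evaluation maps and of long objects in a tube, is taken from \cite[\S4]{vR12}. In \S\ref{s:examples} we check that the listed categories are fractionally Calabi-Yau. Over an imperfect field this involves wild ramification, which is controlled by Lemma \ref{lem:depth}. In \S\ref{s:class} we construct a noetherian heart, as is done over an algebraically closed field in \cite{vR16}. We show that it has infinitely many simple objects and apply Kussin's structure theorem.

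Theorem \ref{thm:example} is proved in \S\ref{s:nonher} with a category of dyadic intervals. The construction was suggested by the symmetric algebras attached to triangulations of closed surfaces \cite{ES,La}, and by the use of infinite linear orders in thread quivers \cite{BvR}. No result of these three papers is needed.

\section{Preliminaries}

\subsection{Notations and conventions}
Categories are essentially small, and categories and functors are $k$-linear. We write $(-)^*$ for the $k$-dual, $\hom(X,Y)=\dim_k\Hom(X,Y)$, and $\ind\cA$ for the class of indecomposable objects. Two indecomposables are \emph{linked} if there is a nonzero map between them in at least one direction. A nonzero Hom-finite abelian category is indecomposable if and only if any two indecomposable objects are joined by a chain of links.

The isomorphisms $\bS^n\cong[m]$ that we construct come from isomorphisms of complexes of bimodules, so they are isomorphisms of triangle functors.

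\subsection{Hereditary categories and Serre duality}
Let $\cA$ be hereditary. Each indecomposable $X\in\Db\cA$ lies in $\cA[i]$ for a unique $i=h(X)$, and for indecomposable $X,Y$ we have
\begin{equation}\label{eq:height}
\Hom(X,Y)\neq0\quad\Longrightarrow\quad h(X)\le h(Y)\le h(X)+1.
\end{equation}
Suppose also that $\cA$ is Ext-finite and has Serre duality. Then $\Db\cA$ has Auslander-Reiten triangles, with translation $\tau=\bS[-1]$ \cite{RV}. As $\Hom(X,\bS X)\ne0$, we have $h(\tau X)\in\{h(X),h(X)-1\}$. If $\cA$ is indecomposable, then applying \eqref{eq:height} along a chain of links gives
\begin{equation}\label{eq:bounded}
\sup_{j\in\bZ}|h(\tau^jX)-h(\tau^jY)|<\infty\qquad\text{for all indecomposable }X,Y.
\end{equation}

We call $\cA$ \emph{periodic} if, in addition to being hereditary and Ext-finite with Serre duality, it has only finite $\tau$-orbits of indecomposables. Then $\tau$ restricts to an exact autoequivalence of $\cA$, and $\Ext^1(X,Y)\cong\Hom(Y,\tau X)^*$. The Euler form $\chi(X,Y)=\hom(X,Y)-\dim\Ext^1(X,Y)$ satisfies $\chi(X,Y)=-\chi(Y,\tau X)$. In particular, $\chi(X,X)=0$ when $X\cong\tau X$. The opposite of a periodic category is periodic.

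\subsection{Split $t$-structures}
The following standard fact is a form of a result in \cite[\S2]{vR12}.

\begin{lemma}\label{lem:heart}
Let $\cA$ be an Ext-finite abelian category with Serre duality, and let $\cH$ be the heart of a bounded $t$-structure on $\Db\cA$. If $\tau\cH=\cH$, then $\cH$ is hereditary and derived equivalent to $\cA$.
\end{lemma}

\begin{proof}
For $X,Y\in\cH$ and $i\ge2$ we have $\Hom(X,Y[i])\cong\Hom(Y,\tau X[1-i])^*=0$. Since $\Ext^2_\cH(X,Y)$ embeds in $\Hom(X,Y[2])$, the category $\cH$ is hereditary. The realization functor $\Db\cH\to\Db\cA$ of \cite[\S3.1]{BBD} is then bijective on all extension groups between objects of $\cH$, so it is an equivalence.
\end{proof}

\begin{corollary}\label{cor:tilt}
Let $\cA$ be periodic, and let $\ind\cA=\cU\sqcup\cV$ be a $\tau$-stable partition with $\Hom(\cU,\cV)=0$. Then $\add(\cU\cup\cV[1])$ and $\add(\cU[-1]\cup\cV)$ are periodic categories derived equivalent to $\cA$.
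\end{corollary}

\begin{proof}
The pair $(\add\cU,\add\cV)$ is a split torsion pair. The two categories are the heart of the associated $t$-structure \cite[\S I.2]{HRS} and its shift, and they are $\tau$-stable.
\end{proof}

\subsection{Hereditary orders}\label{ss:orders}
Let $R$ be a complete discrete valuation ring with uniformizer $t$ and fraction field $K$. Let $\Lambda$ be a hereditary $R$-order in a central simple $K$-algebra, with radical $J$. By \cite[Theorem 39.14]{Re} there is a central division $K$-algebra $D$, with valuation ring $V$ and uniformizer $\pi$, such that $\Lambda$ is a ring of block matrices over $V$ whose entries below the diagonal blocks lie in $\pi V$. Let $w$ be the number of diagonal blocks, and write $tV=\pi^{e_0}V$. Then $J$ is invertible, and $J^e=t\Lambda$ with $e=we_0$.

The reduced trace identifies $\Hom_R(V,R)$ with $\pi^{-d_0}V$ for some $d_0\ge e_0-1$. Computing block by block, it identifies $\Hom_R(\Lambda,R)$ with $J^{-d}$, where $d=wd_0+w-1$. We put
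\begin{equation}\label{eq:delta}
\delta(\Lambda)=\frac de=1-\frac1e+\rho,\qquad\text{where}\quad\rho=\frac{d_0+1-e_0}{e_0}\ge0.
\end{equation}

Let $C$ be an integral regular projective curve over $k$. A \emph{hereditary order on $C$} is a coherent sheaf $\cR$ of hereditary $\cO_C$-orders in a central simple $k(C)$-algebra. Set $\Delta_\cR=\sum_x\delta(\widehat\cR_x)\,x$. The sum is finite because $\cR$ is Azumaya at almost all points. On $\coh\cR$ the functor $\tau$ is the tensor product with the bimodule $\mathcal Hom_{\cO_C}(\cR,\omega_C)$, by Grothendieck duality (see \cite{VV} and \cite[\S8]{Ku}). The local description above therefore gives
\begin{equation}\label{eq:tau}
\tau^n\cong-\otimes_{\cO_C}\cO_C\bigl(n(K_C+\Delta_\cR)\bigr)\qquad\text{whenever $n\Delta_\cR$ is integral.}
\end{equation}

We will use the following structure theorem. It holds over any field and extends a theorem of \cite{RV}.

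\begin{theorem}[{\cite[Theorem 7.11]{Ku}}]\label{thm:kussin}
Let $\cH$ be an indecomposable noetherian Ext-finite abelian category with an autoequivalence $\tau$ and natural isomorphisms $\Ext^1(X,Y)\cong\Hom(Y,\tau X)^*$. Assume that $\cH$ has an object of infinite length, and that the subcategory of finite length objects has infinitely many connected components. Then $\cH\cong\coh\cR$ for a hereditary order $\cR$ on a regular projective curve over $k$.
\end{theorem}

\section{Tubes}\label{s:tubes}

In this section $\cA$ is periodic. A \emph{spherical cycle} is the direct sum $E=E_1\oplus\dots\oplus E_r$ of a $\tau$-orbit of indecomposables such that each $\End E_i$ is a division algebra and $\Hom(E_i,E_j)=0$ for $i\ne j$. These play the role of the generalized $1$-spherical objects of \cite{vR12}. The \emph{tube} $\cT_E$ is the extension closure of the $E_i$. It is an exact abelian subcategory of $\cA$, and is a length category with simple objects $E_1,\dots,E_r$ \cite[1.2]{Ri}.

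Let $\cP_E$ be the class of indecomposables $X\notin\cT_E$ with $\Hom(X,E)\ne0$, and let $\cQ_E$ be the class of those with $\Hom(E,X)\ne0$. Both are $\tau$-stable. An indecomposable outside $\cT_E$ is linked to an object of $\cT_E$ exactly when it lies in $\cP_E\cup\cQ_E$. We will prove the following two theorems.

\begin{theorem}\label{thm:separation}
Let $E$ be a spherical cycle.
\begin{enumerate}
\item $\cP_E\cap\cQ_E=\emptyset$ and $\Hom(\cQ_E,\cP_E)=0$.
\item If $\cP_E$ and $\cQ_E$ are both nonempty, then each object of $\cP_E$ is a subobject, and each object of $\cQ_E$ is a quotient, of an object of $\cT_E$.
\item If $\cP_E$ or $\cQ_E$ is empty, then the $E_i$ are simple in $\cA$. Hence $\cT_E$ is a Serre subcategory consisting of objects of finite length.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tubes}
Every indecomposable object of $\cA$ lies in exactly one tube.
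\end{theorem}

We begin with the structure of a single tube.

\begin{proposition}\label{prop:tube}
Every tube is equivalent to a category as in Theorem \ref{thm:main}\textup{(2)}.
\end{proposition}

\begin{proof}
By Serre duality, $\Ext^1(E_i,E_j)$ vanishes unless $E_j\cong\tau E_i$, and then it is one-dimensional over both endomorphism rings. So $\cT_E$ is a hereditary uniserial category whose Ext-quiver is an oriented cycle. By the structure theorem for such categories (\cite{AR}, \cite[\S8]{Ga}), $\cT_E\cong\fl\Lambda$, where $\Lambda$ is the ring of $r\times r$ matrices over $V$ with entries below the diagonal in $\pi V$. Here $V$ is a complete, possibly noncommutative, discrete valuation ring with uniformizer $\pi$, and $\dim_kV/\pi V<\infty$.

It remains to see that $V$ is an order. It is a finite free left $k[[\pi]]$-module. Right multiplication therefore embeds the opposite of the division ring $D=V[\pi^{-1}]$ in a matrix ring over $k((\pi))$. By Kaplansky's theorem on polynomial identities, $D$ is finite dimensional over its centre $K$. The field $K$ is closed in $D$, and its valuation is nontrivial because $\pi$ is algebraic over $K$. Thus $R=V\cap K$ is a complete discrete valuation ring with residue field finite over $k$. As $V$ is complete and $V/tV$ is finite dimensional for a uniformizer $t$ of $R$, the ring $V$ is finite over $R$.
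\end{proof}

In particular, an indecomposable object of $\cT_E$ is uniserial in $\cT_E$ and is determined by its top and its length. For $W\in\cT_E$, let $\ell(W)$ be the largest length in $\cT_E$ of an indecomposable summand of $W$.

\begin{lemma}\label{lem:growth}
Let $W,W'\in\cT_E$ and $X\in\cA$.
\begin{enumerate}
\item If $\ell(W),\ell(W')\ge lr$, then $\hom(W,W')\ge l$.
\item If $\Hom(X,E)=0\ne\Hom(E,X)$, then $\chi(W,X)\ge\lfloor\ell(W)/r\rfloor$. Dually, if $\Hom(E,X)=0\ne\Hom(X,E)$, then $\chi(X,W)\ge\lfloor\ell(W)/r\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $W$ and $W'$ indecomposable. For $l$ values of $j\le lr$, the quotient of $W$ of length $j$ is isomorphic to the subobject of $W'$ of length $j$. The resulting maps have strictly nested images, so they are linearly independent.

For (2), we have $\chi(E_i,X)=\hom(E_i,X)\ge0$, with strict inequality for some $i$. Each $E_i$ occurs at least $\lfloor\ell(W)/r\rfloor$ times as a composition factor of $W$.
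\end{proof}

\begin{lemma}\label{lem:dichotomy}
An indecomposable $X$ with $\Hom(E,X)\ne0$ satisfies one of the following.
\begin{itemize}
\item[(Q)] $X$ is a quotient of an object of $\cT_E$.
\item[(Q$_\infty$)] There are subobjects $0=W_0\subset W_1\subset\cdots$ of $X$, lying in $\cT_E$ and with $\ell(W_l)\to\infty$, such that each $X/W_l$ is indecomposable and $\Hom(E,X/W_l)\neq0$.
\end{itemize}
Dually, an indecomposable $X$ with $\Hom(X,E)\ne0$ satisfies one of the following.
\begin{itemize}
\item[(S)] $X$ is a subobject of an object of $\cT_E$.
\item[(S$_\infty$)] There are indecomposable subobjects $X=X_0\supset X_1\supset\cdots$ with $X/X_l\in\cT_E$ and $\ell(X/X_l)\to\infty$, such that each $X_l\to X_l/X_{l+1}$ is a nonzero minimal left $\add E$-approximation.
\end{itemize}
\end{lemma}

\begin{proof}
Put $E_X=\Hom(E,X)\otimes_{\End E}E$, and complete the evaluation map to a triangle
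$$E_X\xrightarrow{\ \epsilon\ }X\xrightarrow{\ p\ }Y\xrightarrow{\ q\ }E_X[1].$$
Since $\End E$ is semisimple, $\Hom(E,\epsilon)$ is bijective. By Serre duality, so is $\Hom(\epsilon,E[1])$.

We claim that $Y$ is indecomposable or zero. Let $g\in\End Y$ be idempotent. From $qgp\epsilon=0$ we get $qgp=0$, so $gp=pf$ for some $f\in\End X$. If $f$ is nilpotent, then $gp=0$. Otherwise $f$ is invertible, and $(1-g)pf=0$ gives $(1-g)p=0$. Replacing $g$ by $1-g$ if necessary, we may assume that $gp=0$, so that $g=uq$ for some $u$. Now $\epsilon[1]\,qu=0$ forces $qu=0$. Hence $g=g^2=0$, which proves the claim.

We have $Y\cong(\ker\epsilon)[1]\oplus\coker\epsilon$. So either $\epsilon$ is an epimorphism, or it is a monomorphism with indecomposable cokernel $X'$. In the second case $\epsilon$ does not split. Thus $\Ext^1(X',E)\ne0$, hence $\Hom(E,X')\ne0$, and we repeat the construction with $X'$.

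If at some stage we reach an epimorphism $E'\to X/W_l$, its pullback along $X\to X/W_l$ gives (Q). Otherwise we obtain an infinite strictly ascending chain $(W_l)$ in $\cT_E$. Each $W_l$ has at most $\hom(E,X)$ indecomposable summands, so $\ell(W_l)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separation}]
(1) It is impossible that some $Y\in\cQ_E$ satisfies (Q$_\infty$) while some $X\in\cP_E$ satisfies (S$_\infty$). Indeed, $\Hom(X/X_l,W_l)$ would embed in $\Hom(X,Y)$ for all $l$, contradicting Lemma \ref{lem:growth}(1).

Suppose that $X\in\cP_E\cap\cQ_E$. We have just excluded that $X$ satisfies both (Q$_\infty$) and (S$_\infty$). Conditions (Q$_\infty$) and (S) are incompatible because $\cT_E$ is a length category, and the same holds for (Q) and (S$_\infty$). Finally, (Q) and (S) together make $X$ the image of a map in $\cT_E$, whereas $X\notin\cT_E$. So $\cP_E\cap\cQ_E=\emptyset$.

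Now let $Y\to X$ be nonzero, with $Y\in\cQ_E$ and $X\in\cP_E$. Either $Y$ satisfies (Q), and then $X\in\cQ_E$, or $X$ satisfies (S), and then $Y\in\cP_E$. Both are impossible.

(2) Suppose that $X\in\cP_E$ satisfies (S$_\infty$), and let $Y\in\cQ_E$. Then $X_l\in\cP_E$, so $\Ext^1(X_l,Y)\cong\Hom(Y,\tau X_l)^*=0$ by (1). Hence $\chi(X/X_l,Y)\le\chi(X,Y)$ for all $l$, contradicting Lemma \ref{lem:growth}(2). The other statement is dual.

(3) If $\cQ_E=\emptyset$, every quotient of $E_i$ lies in $\cT_E$, where $E_i$ is simple. The other case is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tubes}]
Let $Y$ be the direct sum of the $\tau$-orbit of an indecomposable $X$. Among the nonzero objects that are both a subobject and a quotient of $Y$, choose $I$ with $\hom(Y,I)+\hom(I,Y)$ minimal. Every $\tau^jI$ is minimal as well.

Let $f\colon I\to\tau^jI$ be nonzero. Its image $I'$ is again a subobject and a quotient of $Y$. By minimality, both inclusions $\Hom(Y,I')\subset\Hom(Y,\tau^jI)$ and $\Hom(I',Y)\subset\Hom(I,Y)$ are equalities. So an epimorphism $Y\to\tau^jI$ and a monomorphism $I\to Y$ both factor through $I'$, and $f$ is invertible. The $\tau$-orbit of $I$ is therefore a spherical cycle $E$. We have $\Hom(E,X)\ne0\ne\Hom(X,E)$, so $X\in\cT_E$ by Theorem \ref{thm:separation}(1).

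If also $X\in\cT_F$, then $\Hom(E,F)\ne0\ne\Hom(F,E)$. The same theorem gives $F\in\cT_E$ and $E\in\cT_F$, so the tubes coincide.
\end{proof}

\section{Hereditary fractionally Calabi-Yau categories}\label{s:examples}

We show that the three classes in Theorem \ref{thm:main} are fractionally Calabi-Yau. An isomorphism of functors is required, and this is more than a statement about objects. For example, let $k=\mathbb R$ and let $V=\mathbb C[[\pi;\sigma]]$ be twisted by complex conjugation. On $\fl V$ the functor $\tau$ fixes every object, but it conjugates the endomorphisms of the simple module (see \cite{Ku}).

\subsection{Dynkin type and tubes}

\begin{proposition}\label{prop:12}
The categories in Theorem \ref{thm:main}\textup{(1)} and \textup{(2)} are fractionally Calabi-Yau.
\end{proposition}

\begin{proof}
(1) We may take $\Lambda$ basic. Up to shift, $\Db\fmod\Lambda$ has finitely many indecomposables. So there is an $n>0$ with $\bS^nX\cong X[m_X]$ for all of them, and $m_X=m$ is constant by \eqref{eq:bounded}. The bimodule complex defining $\bS^n[-m]$ is then $\Lambda$ twisted by an automorphism $\alpha$ that fixes a complete set of primitive orthogonal idempotents. We must show that a power of $\alpha$ is inner.

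By \cite{DR}, $\Lambda$ is the tensor algebra of a species $(D_i,M_{ij})$ on a Dynkin tree. Each $M_{ij}$ has dimension $1$ on one side and dimension $c\le3$ on the other, and $c>1$ for at most one edge. A power of $\alpha$ fixes the centres $Z(D_i)$ pointwise. By the Skolem-Noether theorem we may then assume that $\alpha$ is the identity on each $D_i$, so that it acts on each $M_{ij}$ as a bimodule automorphism.

Write $M_{ij}=G$, where $F\subset G$ are the two division algebras and $[G:F]=c$. The bimodule endomorphisms form the centralizer $Z$ of $F$ in $G$. If $c=1$, then $Z=Z(F)=Z(G)$. Suppose that $c$ is prime. If $Z(G)\not\subset F$, then $G=F\cdot Z(G)$, so $Z=Z(G)$. If $Z(G)\subset F$, the double centralizer theorem gives $[Z:Z(G)]=c$. Then $Z$ is commutative, hence is contained in its own centralizer $F$, and $Z=Z(F)$.

Thus $\alpha$ acts on each $M_{ij}$ through the centre at one of its ends, and through either end if $c=1$. Start at the edge with $c>1$, if there is one, and move outwards along the tree. In this way we find nonzero $z_i\in Z(D_i)$ such that $\alpha$ is conjugation by $\sum z_i$.

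(2) The ring $R$ is finite and free over $k[[t]]$, and $\Hom_{k[[t]]}(R,k[[t]])\cong R$. By local duality \cite[\S3]{IR}, $\tau$ is the tensor product with $\Hom_{k[[t]]}(\Lambda,k[[t]])\cong\Hom_R(\Lambda,R)\cong J^{-d}$. Since $J^{-de}=t^{-d}\Lambda\cong\Lambda$ as bimodules, $\bS^e\cong[e]$.
\end{proof}

\subsection{Curves}
The number $\rho$ in \eqref{eq:delta} measures wild ramification, in the same way as Hyodo's depth \cite{Hy} does for field extensions. We need to know that it cannot be small.

\begin{lemma}\label{lem:depth}
Either $\rho=0$ or $\rho\ge\frac12$. In the second case $\delta(\Lambda)\ge1$.
\end{lemma}

\begin{proof}
The last claim holds because $\rho\in\frac1e\bZ$. Let $R'$ be the completed strict henselization of $R$. The ideal $J\otimes R'$ is invertible and is the radical of $\Lambda\otimes R'$. So this order is hereditary, with the same $d$ and $e$, and hence the same $\rho$. We may thus assume that the residue field $\kappa$ of $R$ is separably closed. If $D=K$ then $\rho=0$, so assume that $D\ne K$.

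Normalize the valuation of $D$ by $v(t)=1$. From $\Trd(\pi^jV)=t^{\lfloor(j+d_0)/e_0\rfloor}R$ we see that $\rho$ is the minimum of $v(\Trd x)-v(x)$ over $x\neq0$. Choose $x_0$ with $\Trd x_0=1$ and $v(x_0)=-\rho$.

The residue ring $V/\pi V$ is a purely inseparable field extension of $\kappa$, so conjugation by $\pi$ acts trivially on it. Therefore
\begin{equation}\label{eq:comm}
v(xy-yx)\ge v(x)+v(y)+1/e_0\qquad(x,y\in D).
\end{equation}
Lift a $\kappa$-basis of $V/\pi V$ to elements $u_0=1,u_1,\dots$ of $V$. The $\pi^iu_j$ with $0\le i<e_0$ form a $K$-basis of $D$, and $v(\sum c_{ij}\pi^iu_j)=\min(v(c_{ij})+i/e_0)$. Since $D$ is not commutative, $u=u_1$ exists.

Let $\lambda(x)$ be the coefficient of $1$ in $x$, so that $v(\lambda(x))\ge v(x)$. Write $\lambda(x)=\Trd(ax)$. Taking $x=a^{-1}x_0$ shows that $v(a)\ge-\rho$. Put $b=(u\pi^{e_0-1})^{-1}x_0$ and consider the $K$-linear operator
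$$\Theta(x)=a\cdot\bigl((\ad\pi)^{e_0-1}(\ad u)(x)\bigr)\cdot b=\sum_{i=0}^{e_0-1}\sum_{j=0}^1n_{ij}\,a\pi^iu^j\,x\,u^{1-j}\pi^{e_0-1-i}b,$$
where $n_{ij}\in\bZ$ and $n_{00}=\pm1$. The trace of $x\mapsto yxz$ on $D$ is $\Trd(y)\Trd(z)$. So the trace of $\Theta$ is $n_{00}\Trd(x_0)=\pm1$.

On the other hand, \eqref{eq:comm} gives
$$v(\Theta x)-v(x)\ge v(a)+\frac{2e_0-1}{e_0}+v(b)\ge1-2\rho.$$
If $\rho<\frac12$, then $\Theta$ preserves $V$ and is nilpotent on $V/tV$. Its trace then lies in $tR$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:3}
If $\deg(K_C+\Delta_\cR)=0$, then $\coh\cR$ satisfies $\bS^n\cong[n]$ for some $n\in\{1,2,3,4,6\}$.
\end{proposition}

\begin{proof}
We compute degrees and the arithmetic genus over the field $H^0(C,\cO_C)$. If $\Delta_\cR=0$, then $C$ has genus one. So $\omega_C\cong\cO_C$, and \eqref{eq:tau} applies with $n=1$.

Otherwise $C$ has genus zero, $\deg\Delta_\cR=2$, and every line bundle of degree zero is trivial. By \eqref{eq:tau} it suffices to find $n\in\{1,2,3,4,6\}$ with $n\Delta_\cR$ integral. List the nonzero coefficients of $\Delta_\cR$, repeating the one at $x$ exactly $\deg x$ times. They sum to $2$. By Lemma \ref{lem:depth}, each is either of the form $1-1/e$ with $e\geq2$, or at least $1$.

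If all are of the first kind, the numbers $e$ are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and we are done. Otherwise the list of coefficients is
$$(2),\qquad(1,1),\qquad(1,\tfrac12,\tfrac12),\qquad\text{or}\quad(1+\tfrac1n,\,1-\tfrac1n)\text{ with }n\ge2.$$
Only the last case needs an argument. At the first point $d/e=1+1/n$, so $n$ divides $e$, and $\rho=1/n+1/e\le2/n$. Lemma \ref{lem:depth} gives $n\le4$.
\end{proof}

\section{Classification of hereditary fractionally Calabi-Yau categories}\label{s:class}

Under condition (b) of Theorem \ref{thm:main}, either $\cA$ is periodic or some indecomposable object has $m\ne n$. We treat the periodic case first.

\subsection{Categories with fractional Calabi-Yau dimension 1}
Let $\cA$ be indecomposable and periodic, with more than one tube. Fix a spherical cycle $E$.

\subsubsection{A rank function}
We first arrange that $\cQ_E=\emptyset$. If $\cP_E\neq\emptyset$, put $\cU=\cQ_E$. By Theorem \ref{thm:separation}, the objects of $\cU$ are quotients of objects of $\cT_E$ and have no nonzero maps to $\cT_E$. Hence they have no nonzero maps to indecomposables outside $\cU$. If $\cP_E=\emptyset$, let $\cU$ consist of all indecomposables outside $\cT_E$.

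In both cases Corollary \ref{cor:tilt} applies, with $\cV$ the complement of $\cU$. We replace $\cA$ by $\add(\cU[-1]\cup\cV)$. Now $\cQ_E=\emptyset$, and $\cP_E\ne\emptyset$ because $\cA$ is indecomposable.

Define $\rk X=\chi(X,E)$. This function is additive and $\tau$-invariant. It equals $\hom(X,E)>0$ on $\cP_E$ and vanishes on all other indecomposables. By Theorem \ref{thm:separation}(3), the objects of $\cP_E$ do not satisfy (S). So they satisfy (S$_\infty$) and have infinite length.

\begin{lemma}\label{lem:rankzero}
If $\cQ_E=\emptyset$, then every spherical cycle $F$ with $\rk F=0$ has $\cP_F=\emptyset$ or $\cQ_F=\emptyset$. In particular, objects of rank zero have finite length.
\end{lemma}

\begin{proof}
Call a tube $\cT_F$ with $\rk F=0$ \emph{attached} if $\cP_F\cup\cQ_F$ contains an object $X$ of positive rank. Such an $X$ is neither a subobject nor a quotient of an object of $\cT_F$. By Theorem \ref{thm:separation}(2), one of $\cP_F$ and $\cQ_F$ is then empty. By part (3) of that theorem, an attached tube is a Serre subcategory consisting of finite length objects. It remains to show that every tube of objects of rank zero is attached.

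Let $\cT_F$ be attached. We claim that all objects of $\cP_F\cup\cQ_F$ have positive rank. Suppose that $X\in\cP_F$ has positive rank, so that $\cQ_F=\emptyset$; the other case is dual. Assume that $Z\in\cP_F$ has rank zero. As $\cT_F$ is a Serre subcategory, $Z$ satisfies (S$_\infty$) with respect to $F$. The subobjects $Z_l$ are indecomposable, of rank zero and of infinite length. By Lemma \ref{lem:growth}(2),
$$\chi(X,Z_l)=\chi(X,Z)-\chi(X,Z/Z_l)\longrightarrow-\infty.$$
So $\Hom(Z_l,\tau X)\ne0$ for large $l$. The tube containing $Z_l$ is then attached, and $Z_l$ has finite length. This contradiction proves the claim.

Consequently, the indecomposables that have positive rank or lie in an attached tube form a nonempty class closed under links. This class is all of $\ind\cA$.
\end{proof}

\subsubsection{A noetherian heart}
Let $\cV$ consist of the indecomposables in the tubes $\cT_F$ with $\rk F=0$ and $\cQ_F\ne\emptyset$, and let $\cU$ be its complement. These tubes have $\cP_F=\emptyset$ by Lemma \ref{lem:rankzero}, so $\Hom(\cU,\cV)=0$. Put $\cH=\add(\cU\cup\cV[1])$.

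\begin{proposition}\label{prop:heart}
The category $\cH$ is noetherian. In $\cH$ we still have $\cQ_E=\emptyset$, and there is no nonzero map from an object of rank zero to an indecomposable of positive rank.
\end{proposition}

\begin{proof}
We have $E\in\add\cU$ and $\Hom(E,\cV[1])\cong\Hom(\cV,E)^*=0$, since $\cV$ meets neither $\cP_E$ nor $\cT_E$. So $\cQ_E$ remains empty, and Lemma \ref{lem:rankzero} applies to $\cH$. The indecomposables of positive rank lie in $\cU$. They receive no nonzero maps from $\cV[1]$, for degree reasons. They receive none from objects of rank zero in $\cU$, by the definition of $\cV$.

Let $Y_1\subset Y_2\subset\cdots$ be subobjects of $Y$. The ranks stabilize, so we may assume that all $Y_i/Y_1$ have rank zero. These objects then lie in the sum of the rank zero summands of $Y/Y_1$, which has finite length. Hence the chain stabilizes.
\end{proof}

\subsubsection{Objects of finite length}
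To apply Theorem \ref{thm:kussin} we need many simple objects. We obtain them from the infinitely many irreducible polynomials over $k$.

\begin{proposition}\label{prop:simples}
The category $\cH$ has infinitely many nonisomorphic simple objects.
\end{proposition}

\begin{proof}
Take $X\in\cP_E$ with $\tau^NX\cong X$, and let $(X_l)$ be its chain from (S$_\infty$). The chain is canonical, so $L_l=\bigoplus_{i=1}^N\tau^iX_l$ satisfies $\tau L_l\cong L_l$. Each $L_l/L_{l+1}$ is a $\tau$-invariant object of $\add E$, and
$$\hom(L_l/L_{l+1},E)=\rk L_l=\rk L_0.$$
Hence $L_l/L_{l+1}\cong E^a$ with $a>0$ independent of $l$. Since $\chi(L_j,L_j)=0$ and $\chi(E,L_j)=-\rk L_0$, we get
\begin{equation}\label{eq:chiL}
\chi(L_l,L_j)=(l-j)\,a\rk L_0>0\qquad(l>j).
\end{equation}

Let $\cT_F$ be the tube containing $L_1$. The class in $K_0(\cH)$ of a $\tau$-invariant object of $\cT_F$ is a multiple of $[F]$, and $\chi(F,F)=0$. So \eqref{eq:chiL} shows that $L_2\notin\cT_F$. As $L_2\subset L_1$, the summands of $L_2$ lie in $\cP_F$. By Theorem \ref{thm:separation}(1) we have $\Hom(L_1,L_2)=0$, and therefore $\Ext^1(L_2,L_1)=0$. The epimorphism $L_2\to L_2/L_3\cong L_0/L_1$ thus lifts to a map $g\colon L_2\to L_0$. Let $i\colon L_2\to L_0$ be the inclusion.

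Let $S$ be simple. If $S\in\cT_E$, every map $L_0\to S$ factors through $L_0/L_1$, so $\Hom(g,S)$ is injective. If $S\notin\cT_E$, then $\Hom(L_0/L_2,S)=0$, so $\Hom(i,S)$ is injective. In both cases the matrix pencil $\Hom(g,S)-z\Hom(i,S)$ has a nonzero minor $q_S\in k[z]$ of size $\hom(L_0,S)$.

For a monic irreducible $p\in k[z]$, consider
$$\varphi_p=g\otimes1-i\otimes z\colon\ L_2\otimes_kk[z]/(p)\longrightarrow L_0\otimes_kk[z]/(p).$$
If $\varphi_p$ were an epimorphism, its kernel would have rank zero and would vanish by Proposition \ref{prop:heart}. This would give $\chi(L_2,L_0)=\chi(L_0,L_0)=0$, contradicting \eqref{eq:chiL}. So $\coker\varphi_p$ is nonzero and has a simple quotient $S$. The map $\Hom(\varphi_p,S)$ is the reduction of the pencil modulo $p$, and it is not injective. Hence $p$ divides $q_S$. A given $S$ therefore arises from only finitely many $p$, and there are infinitely many $p$.
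\end{proof}

\subsection{Categories with fractional Calabi-Yau dimension less than 1}

\begin{proposition}\label{prop:dynkin}
Let $\cA$ be an indecomposable Ext-finite hereditary category with Serre duality. Suppose that $\bS^nX\cong X[m]$ for one $X\in\ind\cA$, with $n>0$ and $m\ne n$. Then $\cA\cong\fmod\Lambda$ with $\Lambda$ as in Theorem \ref{thm:main}\textup{(1)}.
\end{proposition}

\begin{proof}
Since $\tau$ does not increase $h$, we have $m<n$. By \eqref{eq:bounded}, $h(\tau^jY)\to\mp\infty$ as $j\to\pm\infty$, for every indecomposable $Y$. Let $\cK$ be the Auslander-Reiten component of $\Db\cA$ containing $X$.

Suppose that $\cK$ has infinitely many $\tau$-orbits. Its orbit graph is connected and locally finite. So for every $s$ there is a path of irreducible maps $X=Y_0\to\dots\to Y_s$ through distinct orbits, and with it a path $Y_s\to\tau^{-1}Y_{s-1}\to\dots\to\tau^{-s}Y_0$.

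Both composites are nonzero, by the usual argument for sectional paths \cite[VII.2.4]{ARS}, which we recall. Write $g_i\colon Y_{i-1}\to Y_i$ and $f_i=g_i\cdots g_1$. We claim that $f_i$ does not factor through $g'$ whenever $(g_i,g')\colon Y_{i-1}\oplus M\to Y_i$ is minimal right almost split. For $i=1$ this follows from minimality. If it failed for $i+1$, the Auslander-Reiten triangle ending in $Y_{i+1}$ would make $f_i$ factor through an irreducible map $\tau Y_{i+1}\to Y_i$. As $\tau Y_{i+1}\not\cong Y_{i-1}$, that map is a component of some $g'$, so the claim would fail for $i$.

Now \eqref{eq:height} gives $h(\tau^{-s}X)\le2$ for all $s$, which is false. Thus $\cK$ has finitely many orbits, and $\cK\cap\cA$ is finite. The radical of the category $\add(\cK\cap\cA)$ is therefore nilpotent.

Let $Z\to Y$ be nonzero, with $Y\in\cK\cap\cA$ and $Z\in\ind\cA\setminus\cK$. Factoring repeatedly through right almost split maps gives arbitrarily long nonzero composites $Z\to Y'\to\dots\to Y$ in which all maps but the first are irreducible maps in $\cK$. All the terms lie in $\cA$ by \eqref{eq:height}, contradicting nilpotency. Together with the dual argument, this shows that $\cK\cap\cA$ is closed under links. So it is all of $\ind\cA$.

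A nonprojective indecomposable is the target of a nonsplit, hence radical, epimorphism. Iterating this and using nilpotency again, we see that every object is a quotient of a projective. If $P$ is the sum of the indecomposable projectives, then $\cA\cong\fmod\End P$.
\end{proof}

\subsection{Proof of classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b). Propositions \ref{prop:12} and \ref{prop:3} show that (c) implies (a), and they prove the last assertion.

Assume (b). By Proposition \ref{prop:dynkin} we may suppose that $\cA$ is periodic. If $\cA$ has only one tube, then Theorem \ref{thm:tubes} and Proposition \ref{prop:tube} give case (2).

Otherwise $\cA$ is derived equivalent to the category $\cH$ of Proposition \ref{prop:heart}, which is noetherian and has objects of infinite length. By Serre duality, the connected components of its finite length subcategory correspond to the $\tau$-orbits of simple objects. These orbits are finite, so there are infinitely many by Proposition \ref{prop:simples}. Theorem \ref{thm:kussin} gives $\cH\cong\coh\cR$.

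Choose $n>0$ such that $n\Delta_\cR$ is integral and $\tau^n\cR\cong\cR$. By \eqref{eq:tau} we have $\cR\otimes\cO_C(n(K_C+\Delta_\cR))\cong\cR$. Comparing the degrees of these vector bundles on $C$ gives $\deg(K_C+\Delta_\cR)=0$.
\end{proof}

\begin{remark}
If $k$ is algebraically closed, then $D=K$ at every point, so $\Delta_\cR=\sum(1-1/w_x)x$. Case (3) then consists of the elliptic curves and the tubular weighted projective lines, and we recover the theorem of \cite{vR12}.
\end{remark}

\section{A fractionally Calabi-Yau category which is not derived hereditary}\label{s:nonher}

We first observe that the example must be non-noetherian.

\begin{proposition}\label{prop:noeth}
A noetherian Ext-finite abelian category $\cA$ with $\bS^2\cong[2]$ is derived equivalent to a hereditary category.
\end{proposition}

\begin{proof}
Let $\cD=D^{\le0}(\cA)$ and $X\in\cD$. If $H^j(\bS X)\ne0$, the $j$-cycles $Z$ of $\bS X$ give a nonzero map $Z[-j]\to\bS X$. Then $\Hom(X,Z[-j])\ne0$, so $j\le0$. Thus $\bS\cD\subset\cD$, and $H^0\bS$ is right exact on $\cA$. Its kernel is closed under quotients and extensions, so it is a torsion class because $\cA$ is noetherian. The aisle of the tilted $t$-structure is $\{X\in\cD\mid H^0(\bS X)=0\}=\cD\cap\tau^{-1}\cD$. This is $\tau$-invariant since $\tau^2\cong1$, and Lemma \ref{lem:heart} applies.
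\end{proof}

\subsection{Dyadic intervals}
For $j\in\bZ$, put $G_j=\frac13(-2)^j+2^j\bZ$, and let $G=\bigcup G_j$. We have $G_{j+1}\subset G_j$. Also $\bigcap G_j=\emptyset$, because $G_j$ has distance $2^j/3$ from $0$. Let $\cI$ be the set of closed intervals between consecutive points of some $G_j$.

Each $v\in G$ is the midpoint of a unique $B_v\in\cI$. We denote the left and right halves of $B_v$ by $L_v$ and $R_v$. Every $e=[a,b]\in\cI$ is a half of a unique larger interval, so either $e=L_b$ or $e=R_a$.

Let $\fa$ be the category with object set $\cI$ and
$$\fa([a,b],[c,d])=\begin{cases}k&\text{if }a\le c\le b\le d,\\0&\text{otherwise.}\end{cases}$$
Composition is multiplication in $k$ whenever the target Hom-space is nonzero. This is the usual category of interval modules, restricted to $\cI$. It is connected.

Let $\cI_v$ be the set of intervals with endpoint $v$. Order it linearly by listing first the intervals ending at $v$, by decreasing length, and then those starting at $v$, by increasing length. Its minimum is $L_v$ and its maximum is $R_v$. Two members of $\cI$ are nested or have disjoint interiors. Hence $\fa(e,f)\ne0$ if and only if $e\le f$ in some $\cI_v$.

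Write $P_e=\fa(-,e)$ and $I_e=\fa(e,-)^*$, and let $\cA=\fmod\fa$ be the category of finitely presented contravariant functors. If $B_v=[p,q]$, then $P_{L_v}$, $P_{B_v}$ and $P_{R_v}$ have supports
$$\Sigma,\qquad\Sigma\sqcup\Sigma',\qquad\cI_v\sqcup\Sigma',$$
where $\Sigma=\{x\in\cI_p\mid x\le L_v\}$ and $\Sigma'=\{x\in\cI_q\mid x\le B_v\}$. This gives the following.
\begin{itemize}
\item[($*$)] For $x\notin\cI_v$, the sequence $0\to P_{L_v}(x)\to P_{B_v}(x)\to P_{R_v}(x)\to0$ is exact. For $x\in\cI_v$ we have $P_{R_v}(x)=k$, while $P_{L_v}(x)$ and $P_{B_v}(x)$ are $k$ if $x=L_v$ and zero otherwise.
\end{itemize}

\begin{lemma}\label{lem:coherent}
Every $M\in\cA$ has a resolution of length at most two by finitely generated projectives. Hence $\cA$ is an Ext-finite abelian category of global dimension at most two.
\end{lemma}

\begin{proof}
For $f\in\cI_v$ with $f\ne R_v$, we define a module $U_v(f)$ with support $\{x\in\cI_v\mid x\le f\}$. If $f$ starts at $v$, it is a left half, and we take $U_v(f)=P_f$. If $f$ ends at $v$, write $f=B_u$ and take the cokernel of the monomorphism $P_{L_u}\to P_f$. These modules have resolutions of length at most one, and $U_v(e)\subset U_v(f)$ for $e<f$. So the quotients $U_v(f)/U_v(e)$ have resolutions of length at most two.

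Let $A$ be the finite set of endpoints of the intervals occurring in a presentation of $M$. Choose $j$ with $A\subset G_{j+1}$, and call an interval \emph{small} if its length is less than $2^j$. The support of $M$ lies in $\bigcup_{v\in A}\cI_v$. This set consists of finitely many intervals that are not small, together with the sets $T_v$ of small intervals in $\cI_v$, for $v\in A$.

The other endpoint of an interval in $T_v$ does not lie in $G_j$, and intervals in different sets $T_v$ are disjoint. For $f$ in the presentation, $P_f$ is therefore constant on $T_v$, with value $k$ if $f$ starts at $v$ and zero otherwise. So $M$ is constant on $T_v$.

Regard each $T_v$ as a block with position $v$, and each remaining interval as a block with position its midpoint. A nonzero morphism between different blocks strictly increases the position. So $M$ has a finite filtration whose factors are one-dimensional and constant on one block, and zero elsewhere. Each factor has the form $U_v(f)$ or $U_v(f)/U_v(e)$, and the horseshoe lemma gives the resolution of $M$. By Schanuel's lemma, the kernel of any map between finitely generated projectives is finitely generated. Thus $\cA$ is abelian.
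\end{proof}

\subsection{The Serre functor}
For $e=[a,b]$ we define a complex $C_e$ in degrees $-2,-1,0$. The entries $\pm1$ denote the basis morphisms, up to sign:
\begin{align*}
e=L_b:&\qquad P_{L_a}\xrightarrow{\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)}P_{B_a}\oplus P_{B_b}\xrightarrow{\left(\begin{smallmatrix}-1&1\\0&1\end{smallmatrix}\right)}P_{R_a}\oplus P_{R_b},\\
e=R_a:&\qquad P_{L_a}\oplus P_{L_b}\xrightarrow{\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)}P_{B_a}\oplus P_{B_b}\xrightarrow{\left(\begin{smallmatrix}1&1\end{smallmatrix}\right)}P_{R_b}.
\end{align*}
These are complexes because $\fa(L_a,R_b)=0$.

\begin{lemma}\label{lem:resolution}
The complex $C_e$ is a projective resolution of $I_e$.
\end{lemma}

\begin{proof}
The dual basis vectors of $I_e(R_a)$ and $I_e(R_b)$, taken with opposite signs, define an epimorphism $H^0(C_e)\to I_e$ in the first case. The dual basis vector of $I_e(R_b)$ does so in the second. It suffices to check that each $C_e(x)$ has cohomology only in degree zero, of dimension $\dim I_e(x)$.

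Let $e=L_b$, so that $I_e$ has support $\cI_b\cup\{x\in\cI_a\mid x\ge e\}$. Suppose that $x\notin\cI_a$. By ($*$), the map $P_{B_b}(x)\to P_{R_b}(x)$ is injective, with cokernel $k$ if $x\in\cI_b$ and zero otherwise. It follows that the three terms with index $a$ form a subcomplex. This subcomplex is acyclic by ($*$), which settles the case $x\notin\cI_a$. For $x\in\cI_a$, the dimensions of the terms of $C_e(x)$ are as follows:
$$\begin{array}{c|cccc}
x&L_a&L_a<x<e&e\text{ or }B_b&x>B_b\\\hline
\dim&(1,2,1)&(0,1,1)&(0,1,2)&(0,0,1)
\end{array}$$
In each column the differentials have maximal rank, so the cohomology is as required.

Let $e=R_a$, so that $I_e$ has support $\{x\in\cI_b\mid x\ge e\}$. For $x\notin\cI_b$, the map $P_{L_a}(x)\to P_{B_a}(x)$ is bijective. These two terms form an acyclic subcomplex, and the quotient is acyclic by ($*$). For $x\in\cI_b$, the dimensions are $(1,2,1)$ if $x=L_b$, they are $(0,1,1)$ if $L_b<x<e$, and they are $(0,0,1)$ if $x\ge e$. Again the differentials have maximal rank.
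\end{proof}

\begin{proposition}\label{prop:serre}
The category $\Db\cA$ has a Serre functor $\bS$, and $\bS^2\cong[2]$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:coherent} and \ref{lem:resolution}, $\Db\cA$ is the category of perfect complexes, and the Nakayama functor $\bS=-\otimes^{\mathbf L}_\fa\fa^*$ preserves it. We have $\bS P_e=I_e$ and natural isomorphisms $\Hom(X,Y)\cong\Hom(Y,\bS X)^*$. In particular, $\bS$ is fully faithful.

The map $\iota(x)=-2x$ sends $G_j$ to $G_{j+1}$. It induces an anti-automorphism of $\fa$ that interchanges left and right halves. The exact contravariant functor $M\mapsto(M\circ\iota)^*$ sends $P_{\iota f}$ to $I_f$ and $I_{\iota e}$ to $P_e$. Apply it to the resolution $C_{\iota e}$ of $I_{\iota e}$. The two displayed complexes are interchanged by reversing the arrows and swapping $a$ with $b$ and $L$ with $R$. So the result is a coresolution of $P_e$ by the complex $(\bS C_e)[-2]$. Hence $\bS^2P_e\cong P_e[2]$, and $\bS$ is an equivalence.

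The bimodule complex defining $\bS^2[-2]$ is therefore $\fa$ twisted by an automorphism that fixes all objects. This automorphism multiplies the basis morphism $e\to f$ by a scalar $\lambda(e,f)\in k^\times$, and $\lambda$ is multiplicative on nonzero composites. We must find scalars $\mu(e)\in k^\times$ with $\lambda(e,f)=\mu(f)/\mu(e)$.

For $e\in\cI_v$, put $\mu_v(e)=\lambda(L_v,e)$. Then $\lambda(e,f)=\mu_v(f)/\mu_v(e)$ for $e\le f$ in $\cI_v$. For $e=[a,b]$, put $\gamma(e)=\mu_b(e)/\mu_a(e)$. The relation $\lambda(L_v,R_v)=\lambda(L_v,B_v)\lambda(B_v,R_v)$ says precisely that
$$\gamma(B_v)=\gamma(L_v)\gamma(R_v).$$
So the product of $\gamma$ over a subdivision of a segment into intervals of $G_j$ does not depend on $j$. Hence there is a function $\eta\colon G\to k^\times$ with $\gamma([a,b])=\eta(b)/\eta(a)$. The scalars $\mu(e)=\mu_a(e)/\eta(a)=\mu_b(e)/\eta(b)$ have the required property.
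\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The category $\cA$ is indecomposable because $\fa$ is connected. By Lemma \ref{lem:coherent} and Proposition \ref{prop:serre}, it remains to show that $\cA$ is not derived equivalent to a hereditary category.

Choose consecutive intervals $e_0,\dots,e_5\in\cI$ of equal length such that $f=e_1\cup\dots\cup e_4$ belongs to $\cI$. Since $\fa(e_i,e_{i+2})=0$, the basis morphisms define a complex
$$X=(P_{e_0}\to P_{e_1}\to\dots\to P_{e_5})$$
in degrees $-5,\dots,0$. Its differentials are nonzero and radical, and its only chain endomorphisms are the scalars. So $X$ is indecomposable, and we have a sequence of nonzero maps between indecomposables
$$P_{e_0}\longrightarrow P_f\longrightarrow P_{e_5}\longrightarrow X\longrightarrow P_{e_0}[5].$$
In the derived category of a hereditary category, \eqref{eq:height} would give $h(P_{e_0})+5\le h(P_{e_0})+4$, which is absurd.
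\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} I.~K. Amdal and F.~Ringdal, \emph{Cat\'egories unis\'erielles}, C. R. Acad. Sci. Paris S\'er. A \textbf{267} (1968), 85--87 and 247--249.

\bibitem{ARS} M.~Auslander, I.~Reiten, and S.~O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{BBD} A.~A. Be\u{\i}linson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BvR} C.~F. Berg and A.-C. van Roosmalen, \emph{Representations of thread quivers}, Proc. London Math. Soc. \textbf{108} (2014), 253--290.

\bibitem{DR} V.~Dlab and C.~M. Ringel, \emph{On algebras of finite representation type}, J. Algebra \textbf{33} (1975), 306--394.

\bibitem{ES} K.~Erdmann and A.~Skowro\'nski, \emph{Weighted surface algebras}, J. Algebra \textbf{505} (2018), 490--558.

\bibitem{Ga} P.~Gabriel, \emph{Indecomposable representations II}, Symposia Math. \textbf{11} (1973), 81--104.

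\bibitem{HRS} D.~Happel, I.~Reiten, and S.~O. Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem{Hy} O.~Hyodo, \emph{Wild ramification in the imperfect residue field case}, Adv. Stud. Pure Math. \textbf{12} (1987), 287--314.

\bibitem{IR} O.~Iyama and I.~Reiten, \emph{Fomin-Zelevinsky mutation and tilting modules over Calabi-Yau algebras}, Amer. J. Math. \textbf{130} (2008), 1087--1149.

\bibitem{Ku} D.~Kussin, \emph{Weighted noncommutative regular projective curves}, J. Noncommut. Geom. \textbf{10} (2016), 1465--1540.

\bibitem{La} S.~Ladkani, \emph{On Jacobian algebras from closed surfaces}, arXiv:1207.3778.

\bibitem{LR} H.~Lenzing and I.~Reiten, \emph{Hereditary noetherian categories of positive Euler characteristic}, Math. Z. \textbf{254} (2006), 133--171.

\bibitem{Re} I.~Reiner, \emph{Maximal orders}, Oxford University Press, 2003.

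\bibitem{RV} I.~Reiten and M.~Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. \textbf{15} (2002), 295--366.

\bibitem{Ri} C.~M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{vR08} A.-C. van Roosmalen, \emph{Abelian 1-Calabi-Yau categories}, Int. Math. Res. Not. (2008), arXiv:math/0703457.

\bibitem{vR12} A.-C. van Roosmalen, \emph{Abelian hereditary fractionally Calabi-Yau categories}, Int. Math. Res. Not. (2012), arXiv:1008.1245.

\bibitem{vR16} A.-C. van Roosmalen, \emph{Numerically finite hereditary categories with Serre duality}, Trans. Amer. Math. Soc. \textbf{368} (2016), arXiv:1304.0257.

\bibitem{VV} M.~Van den Bergh and J.~Van Geel, \emph{A duality theorem for orders in central simple algebras over function fields}, J. Pure Appl. Algebra \textbf{31} (1984), 227--239.

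\end{thebibliography}
\end{document}
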